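\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title[Higher homotopy commutativity at smaller primes]{Higher homotopy commutativity in localized gauge groups at smaller primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Hasui, Kishimoto and Tsutaya proved that the $p$-localized gauge group of the universal bundle over the $n$-th projective space of a compact simple Lie group is a Sugawara $C_k$-space if $p>(n+k)h$, where $h$ is the Coxeter number, and that this fails just below that bound.
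First, we show that commutativity returns at smaller primes: the bound can be asymptotically halved, apart from an interval whose length does not depend on $n$.
Second, we find this interval exactly when $p\equiv1\bmod h$.
Third, we treat all $n$ for $\SU(2)$.
In particular, its gauge group is homotopy commutative at an odd prime $p$ if and only if $p\ne2n+3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact connected simple Lie group of type $\{n_1,\ldots,n_\ell\}$, so that its rational cohomology has generators of degrees $2n_1-1\le\cdots\le2n_\ell-1$.
We write $h=n_\ell$.
McGibbon \cite{Mc84} found the primes at which $G_{(p)}$ is homotopy commutative, and Saumell \cite{Sa} studied its higher homotopy commutativity in the sense of Williams \cite{Wi}.
A stronger notion is due to Sugawara and McGibbon \cite{Su,Mc89}: a loop space is a \textit{Sugawara $C_k$-space} if its multiplication is an $A_k$-map.
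Such a space is a Williams $C_k$-space \cite[Proposition 6]{Mc89}, and for $k=2$ both notions mean homotopy commutativity.

Let $E_nG\to B_nG$ be the universal bundle over the $n$-th projective space and $\G(E_nG)$ its gauge group.
We put $\G(E_nG)_{(p)}=\Omega(B\G(E_nG)_{(p)})$.
Since $\G(E_0G)=G$, the results of \cite[Theorems 1.2 and 1.3]{HKT} on Lie groups and on these gauge groups can be stated together.

\begin{thm}[Hasui, Kishimoto and Tsutaya]\label{thm_HKT}
Let $n\ge0$ and $k\ge2$.
\begin{enumerate}
\item If $p>(n+k)h$, then $\G(E_nG)_{(p)}$ is a Sugawara $C_k$-space.
\item If $n\ge1$ and $(n+1)h<p<(n+k)h$, then $\G(E_nG)_{(p)}$ is not a Williams $C_k$-space.
\end{enumerate}
\end{thm}

For $n=0$, the bound in (1) is sharp by the work of McGibbon and Saumell, apart from $\Sp(2)$ at $3$ and $\mathrm{G}_2$ at $5$.
For $n\ge1$, the primes $p<(n+1)h$ are left open, and (2) suggests that commutativity keeps failing there.
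Our first result shows that it does not.
Put
\[
N=\sum_i(n_i-1),\qquad c_G=(N+1)h.
\]

\begin{thm}\label{thmA}
Let $n\ge1$ and $k\ge2$, and let $p$ be a prime with
\[
p\ge\tfrac12(n+3k+c_G)h.
\]
Then $\G(E_nG)_{(p)}$ is a Sugawara $C_k$-space, except possibly when $(n-c_G)h<p<(n+k)h$.
\end{thm}

By Theorem \ref{thm_HKT} (2), some exceptional interval is necessary.
Our second result determines it for the primes congruent to $1$ modulo $h$.

\begin{thm}\label{thmB}
Let $n\ge1$ and $k\ge2$, and let $p\equiv1\bmod h$ be a prime with $p\ge\frac12(n+3k-2)h$.
Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\G(E_nG)_{(p)}$ is a Sugawara $C_k$-space,
\item $\G(E_nG)_{(p)}$ is a Williams $C_k$-space,
\item $p\le nh+1$ or $p>(n+k)h$.
\end{enumerate}
\end{thm}

For example, $\G(E_n\SU(3))_{(31)}$ is homotopy commutative for $n\le8$, is not for $n=9$, and is so again for $10\le n\le16$.

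Our third result needs no lower bound on $p$ in terms of $n$.

\begin{thm}\label{thmC}
Let $G=\SU(2)$, $n\ge1$ and $k\ge2$, and let $p$ be an odd prime.
If $k=2$ or $p\ge4k-3$, then the conditions (i), (ii) and (iii) above are equivalent.
In particular, $\G(E_n\SU(2))_{(p)}$ is homotopy commutative if and only if $p\ne2n+3$.
\end{thm}

Thus $\G(E_n\SU(2))_{(3)}$ is homotopy commutative for every $n\ge1$, although $\SU(2)_{(3)}$ is not.

\begin{rem}
For $n=1$ and $k=2$, Theorem \ref{thmC} concerns the Hopf bundle over $S^4$.
This belongs to the setting of Kishimoto--Kono--Theriault \cite{KKT}, and no priority is claimed for that case.
We do not determine the higher commutativity at all primes.
In particular, the prime $2$ is not treated, nor are the primes below about $nh/2$ when $\ell\ge2$.
\end{rem}

The proof of Theorem \ref{thm_HKT} (1) trivializes the adjoint bundle, using \cite{KK}.
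Our proof exploits the obstruction to such a trivialization.
This obstruction forces the evaluation map $B\G(E_nG)\to BG$, on a suitable projective space of the gauge group, to be annihilated by $\alpha_1\in\pi_{2p}(S^3)$.
That in turn kills the obstructions to commutativity.

Several ingredients have precedents.
Detecting Whitehead products by $\mathcal{P}^1$ goes back to \cite{Mc84,Sa}, and families of maps $B_nG\to BG$ are studied in \cite{Ts16}.
For bundles over spheres, the relation between $A_n$-triviality of the adjoint bundle and divisibility of the classifying map by $p$ appears in \cite[Proposition 9.1]{Ts15} and \cite{KT}.
Those results are prototypes of Propositions \ref{prp_negligible} and \ref{prp_gap}.
Selick's exponent theorem was applied to self-maps of $\mathbb{H}P^n$ by Granja \cite{Gr}.

Section \ref{sec_proj} collects facts on projective spaces and gauge groups.
Section \ref{sec_obs} sets up an obstruction theory with arbitrary parameter spaces.
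In Section \ref{sec_P1} we study $\mathcal{P}^1$ on $H^4(BG)$, and in Section \ref{sec_eval} we apply this to the evaluation map.
Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{sec_AB}, and Theorem \ref{thmC} in Section \ref{sec_SU2}.

\section{Projective spaces and gauge groups}\label{sec_proj}

The hypotheses of our theorems imply $p>h$.
From now on we assume this, and spaces, cells and (co)homology are $p$-local.
Put $X=BG$ and let $i_n\colon B_nG\to X$ be the inclusion.
We have
\[
G\simeq\prod_iS^{2n_i-1},\qquad H^*(X)=\mathbb{Z}_{(p)}[x_1,\ldots,x_\ell],\qquad|x_i|=2n_i.
\]
Choose $\epsilon_i\colon S^{2n_i}\to X$ dual to the $x_i$.
The numbers $n_1=2$ and $n_\ell=h$ occur only once in the type.
By \cite[Chapter XIII]{To}, for even $q<4p-2$ and $a\ge2$,
\begin{equation}\label{eq_Toda}
\pi_q(S^{2a-1})=\begin{cases}\mathbb{Z}/p\{\alpha_1\}&q=2a+2p-4,\\0&\text{otherwise,}\end{cases}
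\end{equation}
and these generators are suspensions of $\alpha_1\in\pi_{2p}(S^3)$.

An \textit{even complex} is a finite connected complex with only even dimensional cells.
We give $X$ a cell structure with only even cells and write $X_a$ for its $2a$-skeleton.
By \eqref{eq_Toda}, a map into $X$ extends over any even cell of dimension at most $2p$.

The next lemma extends the reduction in \cite[Section 4]{HKT} beyond the range $ah<p$.

\begin{lem}\label{lem_reduction}
For $a\ge1$, the inclusion $B_aG\to B_{a+1}G$ factors through a simply connected complex whose homology vanishes above degree $2ah$.
Hence, for any map from $B_{a+1}G$ to $X$, or to $X_b$ with $b\ge ah$, the restriction to $B_aG$ compresses into $X_{ah}$.
\end{lem}

\begin{proof}
The ring $H_*(G)$ is exterior on classes of degrees $2n_i-1$.
So the homology of its bar complex in bar degree $r$ lies in total degrees at most $2rh$.
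Let $q>2ah$.
The spectral sequence of the filtration $B_0G\subset\cdots\subset B_aG$ identifies $H_q(B_aG)$ with the cycles of bar degree $a$ and total degree $q$.
These cycles are boundaries in the full bar complex.
Thus $H_q(B_aG)$ is free and $H_q(E_aG)\to H_q(B_aG)$ is onto.

Since $E_aG\simeq\Sigma^aG^{\wedge(a+1)}$ is a wedge of spheres, a basis of $H_q(B_aG)$ is represented by maps from spheres which are null in $B_{a+1}G$.
Attach cells along them for all $q>2ah$.
The last assertion follows by obstruction theory.
\end{proof}

Let $\ad\to X$ be the free loop fibration, regarded as a fiberwise pointed space with fiber $G$.
If $U$ is connected, a map $\Sigma G\times U\to X$ extending $i_1\vee f$ is adjoint to a trivialization of $f^*\ad$.
The folding map extends to a cellular map
\begin{equation}\label{eq_nu}
\nu\colon X_h\times X_{p-h}\to X_p,
\end{equation}
and $i_1$ compresses into $X_h$.
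So $\nu$ trivializes $\ad$ over $X_{p-h}$.

A \textit{filtered complex of length $n$} is a space $D$ with a filtration $*=D_0\subset\cdots\subset D_n=D$ in which each stage is obtained from the previous one by attaching cones.
Its subcomplexes are made of some of these cones.
Projective spaces are examples, and lengths add under products.

Let $Y$ be a connected based complex and $y\colon Y\to X$ a based map.
An \textit{$n$-family over $y$} is a map $\phi\colon Y\times B_nG\to X$ extending $y\vee i_n$.
For $c\colon Y\times D\to B_nG$, we write $(\phi\circ c)(z,d)=\phi(z,c(z,d))$.

Consider the fibration over $Y\times X$ whose fiber at $(z,x)$ is the space of paths from $y(z)$ to $x$.
Let $B_a(Y)$ be its $(a+1)$-fold fiberwise join.
We use Ganea's space $B_a(*)$ as a model of $B_aG$.

\begin{lem}\label{lem_lift}
Let $\phi$ be an $n$-family over $y$.
\begin{enumerate}
\item There is a map $\hat\phi\colon Y\times B_nG\to B_n(Y)$ over $Y\times X$ which is the identity over the basepoint of $Y$ and restricts to equivalences $Y\times B_aG\simeq B_a(Y)$ for $a\le n$.
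\item Let $D$ be a filtered complex of length at most $n$, and let $f\colon Y\times D\to X$ restrict to $y$ on $Y\times*$.
Then $f\simeq\phi\circ c$ for a map $c$ with $c(Y\times D_a)\subset B_aG$ for all $a$.
Such a factorization given on a subcomplex of $D$ can be extended.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $b=\sum t_a\gamma_a\in B_nG$.
If $t_a\ne0$, there is a canonical path $\tilde\gamma_a$ from the basepoint to $b$: move to the constant path in the $a$-th join factor, let it grow to $\gamma_a$, and then move linearly to $b$.
It projects to a reparametrization of $\gamma_a$.
Put $\hat\phi(z,b)=\sum t_a\phi(z,\tilde\gamma_a)$.
Over the basepoint this is homotopic to the identity, over $X$ and preserving the filtration.
As $Y$ is connected, the assertion follows.

(2) By (1), we have to lift $f$ to $B_n(Y)$, preserving filtrations.
Let $CA$ be a cone in the $a$-th stage.
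Contracting it to the basepoint of $D$ gives a lift of $f$ on $Y\times CA$ to $B_0(Y)$.
Using this as the last join factor, the lift on $Y\times A$ to $B_{a-1}(Y)$ extends to a lift on $Y\times CA$ to $B_a(Y)$.
\end{proof}

For the constant family $\phi(z,b)=i_n(b)$, part (2) is the usual lifting to $B_nG$.

By Gottlieb's theorem \cite{Go} and localization of mapping spaces, $B\G(E_nG)_{(p)}$ is equivalent to the component $\M=\Map(B_nG,X)_{i_n}$; see \cite[Section 5]{HKT}.
Put $j=k-1$ and $Y=B_j\Omega\M$.
The inclusion $Y\to\M$ is adjoint to an $n$-family $\phi$, which we call the \textit{tautological family}.

\begin{lem}\label{lem_criterion}
Let $\phi$ be the tautological family.
If there is a map $\mu\colon Y\times Y\times B_nG\to X$ restricting to $\phi$ on both $Y\times*\times B_nG$ and $*\times Y\times B_nG$, then $\G(E_nG)_{(p)}$ is a Sugawara $C_k$-space.
\end{lem}

\begin{proof}
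By \cite[Proposition 3.4]{HKT}, a loop space $H$ of CW homotopy type is a Sugawara $C_k$-space if $\Sigma H\vee\Sigma H\to BH$ extends over $\bigcup_{a+b=k}B_aH\times B_bH$.
For $H=\Omega\M$, this union lies in $(Y\times Y)\cup(B_kH\vee B_kH)$.
Use the adjoint of $\mu$ on the first part and the inclusions on the second.
\end{proof}

\section{Obstruction theory}\label{sec_obs}

Our parameter spaces are infinite dimensional, so we need unstable cohomotopy.
For even $r\ge2$ with $r+2a\ge2$, put
\[
\pi_r^{2a}(U)=[\Sigma^rU_+,S^{r+2a}],
\]
and call $2a$ the degree of its elements.
The smash product and the diagonal give bilinear, associative and commutative products $\pi_r^{2a}\times\pi_{r'}^{2a'}\to\pi_{r+r'}^{2a+2a'}$.
We suspend classes without comment, but never desuspend them.

Let $K$ be an even complex of dimension at most $2p-4$.
By \eqref{eq_Toda}, the Hilton--Milnor theorem and Serre's splitting of $\Omega S^{2a}$, the space $\Sigma K$ is a wedge of spheres and $\pi_r^{2a}(K)=H^{2a}(K)$ for $a\ge0$.
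If $\{b\}$ is a basis of $H^*(K)$, every map $\Sigma^r(U\times K)_+\to Z$ is therefore uniquely a sum
\begin{equation}\label{eq_split}
\sum_bf_b\circ(1\wedge b),\qquad f_b\colon\Sigma^{r+|b|}U_+\to Z.
\end{equation}

For $f\in\pi_r^{2a}(U)$ with $r+2a\le2p$, put
\[
\alpha_1f=\alpha_1\circ\Sigma^{2p-r-2a}f\in[\Sigma^{2p-2a}U_+,S^3].
\]
We say that $f$ is \textit{negligible} if $\alpha_1f=0$.
The map $f\mapsto\alpha_1f$ is additive and kills multiples of $p$.
Whenever $\alpha_1(fg)$ is defined, we have
\begin{equation}\label{eq_product}
\alpha_1(fg)=(\alpha_1f)\circ g^\sharp,
\end{equation}
where $g^\sharp$ is the map $(u,t)\mapsto(u,g(u,t))$ between the appropriate suspensions of $U_+$.

\begin{lem}\label{lem_pushout}
Let $V$ be a well-pointed fiberwise pointed space over $R$, with fiberwise suspension $\Sigma_RV$.
Let $D$ be a homotopy pushout of $R\leftarrow\Sigma_RV\to D'$, where the left map is the projection.
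Given $g\colon D'\to X$ and a trivialization of $g^*\ad$ over $R$, there is a natural map $\theta\colon V/R\to G$ whose null-homotopies correspond to the extensions of $g$ over $D$.
\end{lem}

\begin{proof}
An extension is a map $R\to X$ together with a homotopy on $\Sigma_RV$.
Restricting this homotopy to the section identifies that map with $g|_R$.
So an extension amounts to a homotopy, relative to $R$, from $g|_{\Sigma_RV}$ to the composite of the projection and $g|_R$.
Maps $\Sigma_RV\to X$ under $R$ are fiberwise pointed maps $V\to(g|_R)^*\ad$.
By the trivialization, these are based maps $V/R\to G$.
\end{proof}

\begin{prp}\label{prp_obstruction}
Let $b\le p-h$ and $Q=X_b$.
Let $D$ be an even complex with $\dim D\le2(2p+1-2b-h)$, let $D'$ be its $2(p-b)$-skeleton, and let $\sigma\colon Q\times D'\to X$ be a map.
Then there are classes
\[
w_{e,i}\in H^{2n_i+2p-2-|e|}(Q),
\]
indexed by $1\le i\le\ell$ and the cells $e$ of $D$ not in $D'$, with the following property.
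For any $x\colon U\to Q$, the map $\sigma\circ(x\times1)$ extends over $U\times D$ if and only if
\[
\alpha_1\circ x^*w_{e,i}=0\quad\text{in }[\Sigma^{|e|-2}U_+,S^{2n_i-1}]
\]
for all $e$ and $i$.
In that case, an extension given on $*\times D$ can be preserved.
\end{prp}

\begin{proof}
Put $d=p-b$ and $t=d-h$, so that $\dim D\le2d+2t+2$.
Let $R\subset D'$ be the $2t$-skeleton.
The homotopy pullback $P=R\times_DD'$ is a fiberwise pointed space over $R$ with $2d$-connected fiber.
The homotopy pushout of $R\leftarrow P\to D'$ maps to $D$, and the fiber of this map is the join of the fibers of $R\to D$ and $D'\to D$.
This join is $(2d+2t+2)$-connected.
The counit $\Sigma_R\Omega_RP\to P$ is $(4d+1)$-connected, and $t<d$.
Hence
\[
H_q(\Omega_RP,R)\cong H_{q+2}(D,D')\qquad(q\le2d+2t).
\]
By the Hurewicz theorem, we can attach cells to $R$, one of dimension $|e|-2$ for each $e$, to obtain a map $V\to\Omega_RP$ realizing these groups.
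The homotopy pushout of $R\leftarrow\Sigma_RV\to D'$ then maps to $D$ by a homology equivalence of simply connected spaces.
So it is equivalent to $D$.

Apart from the basepoint, $V/R$ has even cells of dimensions between $2d$ and $2d+2t$.
Its attaching maps lie in the stable range and in odd stems less than $2p-3$.
Hence $V/R\simeq\bigvee_eS^{|e|-2}$.

Since $\dim(Q\times R)\le2(p-h)$, the fibration $\sigma^*\ad$ is trivial over $Q\times R$ by \eqref{eq_nu}.
Lemma \ref{lem_pushout} gives a map
\[
\theta\colon\bigvee_e\Sigma^{|e|-2}Q_+\to G\simeq\prod_iS^{2n_i-1}.
\]
By naturality, extensions over $U\times D$ correspond to null-homotopies of $x^*\theta$.
The source of $\theta$ is a wedge of even spheres of dimensions less than $4p-2$.
By \eqref{eq_Toda} and \eqref{eq_split}, its components have the form $\alpha_1\circ w_{e,i}$.
Finally, a null-homotopy can be changed arbitrarily over the basepoint, because the basepoint is a retract of $U$.
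\end{proof}

\section{The reduced power of the quadratic class}\label{sec_P1}

In this section, coefficients are taken in $\overline{\mathbb{F}}_p$, and the degree of a polynomial is half its cohomological degree.
Put $F=\mathcal{P}^1x_1$ and $\partial_i=\partial/\partial x_i$.

The order of the Weyl group $W$ is prime to $p$.
So its reflection representation $\mathfrak{t}$ is irreducible, and the $x_i$ generate the invariant polynomials on $\mathfrak{t}$.
We have $x_1(t)=\langle t,t\rangle$ for a nondegenerate invariant symmetric form defined over $\mathbb{F}_p$.
Since $\mathcal{P}^1$ is the derivation which raises each $\mathbb{F}_p$-rational linear form to its $p$-th power,
\begin{equation}\label{eq_F}
F(t)=2\langle t,t^{(p)}\rangle,
\end{equation}
where $t^{(p)}$ is obtained by raising the coordinates to the $p$-th power.

\begin{lem}\label{lem_derivation}
Let $v\ge1$ and $p-vh\ge Nh$.
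If $\delta=\sum_if_i\partial_i$ is a nonzero homogeneous polynomial derivation which lowers degrees, then $\delta\partial_\ell^vF\ne0$.
\end{lem}

\begin{proof}
Let $\delta$ lower degrees by $d$, where $1\le d\le h$.
The $f_i$ have degree less than $h$, so $\delta$ commutes with $\partial_\ell$.
Suppose that $\partial_\ell^v\delta F=0$.
All exponents in $\delta F$ are less than $p$, so $x_\ell$ has exponent at most $v-1$ in each monomial of $\delta F$.
The other factors of such a monomial have total degree at least
\[
p+1-d-(v-1)h>Nh.
\]
Hence $\delta F\in(x_1,\ldots,x_{\ell-1})^{N+1}$.
Choose a common zero $t_0\ne0$ of $x_1,\ldots,x_{\ell-1}$.
Then $\delta F$ vanishes to order at least $N+1$ at $t_0$.

The Jacobian $\Delta$ of $x_1,\ldots,x_\ell$ is a nonzero semi-invariant of degree $N$.
By Cramer's rule, $\Delta\delta$ is a polynomial vector field $\xi\colon\mathfrak{t}\to\mathfrak{t}$ of degree $N+1-d\le N$, equivariant up to sign.
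By \eqref{eq_F}, $\Delta\delta F=2\langle\xi(t),t^{(p)}\rangle$.
Now $t^{(p)}-t_0^{(p)}$ vanishes to order $p>N$ at $t_0$.
So $\langle\xi(t),t_0^{(p)}\rangle$ is a polynomial of degree at most $N$ which vanishes to order $N+1$ at $t_0$, and it must be zero.
The values of $\xi$ thus span a proper $W$-submodule of $\mathfrak{t}$.
Hence $\xi=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem_Hessian}
If $p=mh+1$, then the matrix $\bigl((\partial_i\partial_{i'}\partial_\ell^{m-1}F)(0)\bigr)_{i,i'}$ is invertible.
\end{lem}

\begin{proof}
Take a primitive $h$-th root of unity $\zeta\in\mathbb{Z}_p$.
In characteristic zero, $\zeta$ is a simple eigenvalue of a Coxeter element, and its eigenvectors have trivial stabilizer \cite[\S\S3.16--3.19]{Hu}.
Let $t_0\in\mathfrak{t}$ be an $\mathbb{F}_p$-rational eigenvector for $\zeta$.
The stabilizer of the line through $t_0$ has order prime to $p$, so this line lifts to an invariant line over $\mathbb{Z}_p$.
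The lift is the $\zeta$-eigenline, and therefore $t_0$ has trivial stabilizer too.
Thus the $x_i$ form \'etale coordinates at $t_0$.
Moreover, $x_i(t_0)=\zeta^{n_i}x_i(t_0)$ gives $x_i(t_0)=0$ for $i<\ell$.

Write $t=t_0+u$.
Since $t_0^{(p)}=t_0$, formula \eqref{eq_F} gives
\[
F-x_1=\langle t_0,t_0\rangle-\langle u,u\rangle+(\text{terms of order}\ge3).
\]
So $F-x_1$ has a nondegenerate critical point at $t_0$, and $(\partial_i\partial_{i'}F)$ is invertible there.
The entry $\partial_i\partial_{i'}F$ has degree $mh+2-n_i-n_{i'}$, where $4\le n_i+n_{i'}\le2h$.
Its restriction to the $x_\ell$-axis is therefore a scalar multiple of $x_\ell^{m-1}$.
As $(m-1)!\ne0$, the lemma follows.
\end{proof}

\section{The evaluation map}\label{sec_eval}

In this section, $Y$ is a filtered complex of length $j\ge1$ and $\phi$ is an $n$-family over $y\colon Y\to X$.
We show that the existence of $\phi$ forces $y$ to be annihilated by $\alpha_1$.

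Let $K$ be an even complex of dimension at most $2q$, filtered with length $s$.
Let $\beta\colon K\to X_q$ be a based map, and put $L=(S^{2h})^{\times v}$.
Assume that
\begin{equation}\label{eq_range}
v\ge2,\quad s+v\le n,\quad q+vh\le p,\quad(v+2j+2s+1)h\le2p+1.
\end{equation}
Choose a filtration preserving lift $\tilde\beta\colon K\to B_sG$ of $\beta$.
Put $U=Y\times K$ and $\phi_K=\phi\circ(1\times\tilde\beta)\colon U\to X$.

\begin{lem}\label{lem_extension}
For any subcomplex $L'\subset L$, every map $g\colon U\times L'\to X$ which restricts to $\phi_K$ on $U\times*$ extends over $U\times L$.
\end{lem}

\begin{proof}
Suppose first that $\phi$ is the constant family, so that $\phi_K(z,\kappa)=\beta(\kappa)$.
For $I\subset\{1,\ldots,v\}$, let $L_I\subset L$ be the corresponding subproduct.
By induction on the number of cells of $L'$, we construct $\bar g\colon U\times L\to X$ such that $\bar g|_{U\times L'}\simeq g$ relative to $U\times*$ and
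\[
\bar g(U\times L_J)\subset X_{q+|J|h}\qquad\text{for all }J.
\]
For $L'=*$, take $\phi_K$ composed with the projection.

Let $L'$ be obtained from $L''$ by adding the top cell of $L_I$, and let $\bar g$ be given for $L''$.
We may assume that $g=\bar g$ on $U\times L''$.
On $U\times L_I$, the two maps then differ, through the pinch map $L_I\to L_I\vee S$ with $S=S^{2|I|h}$, by a map $U\times S\to X$ extending $\phi_K$.
Since $\nu$ trivializes $\phi_K^*\ad$, this difference has the form $\nu(d,\phi_K)$ for some $d\colon U_+\wedge S\to X_h$.
Consider the composite
\[
U\times L\to U\times(L_I\vee S)\times L_{I^c}\to X,
\]
where the second map is $\bar g$ on $U\times L$ and $\nu(d,\bar g)$ on $U\times S\times L_{I^c}$.
It is defined because $q+|I^c|h\le p-h$.
It agrees with $\bar g$ on $U\times L_J$ for $J\not\supset I$, and it makes the required change on $U\times L_I$.
It satisfies the skeleton condition because $\nu$ is cellular.
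This completes the induction.

Now let $\phi$ be arbitrary.
By Lemma \ref{lem_lift}, $g\simeq\phi\circ c$ for a filtration preserving map $c\colon Y\times(K\times L')\to B_nG$ extending $\tilde\beta$.
By the first case, $i_nc$ extends over $Y\times K\times L$.
As $s+v\le n$, this extension lifts to a map $\bar c$ into $B_nG$ extending $c$.
Then $\phi\circ\bar c$ extends $g$ up to homotopy.
\end{proof}

Put $b=(j+s)h$ and $Q=X_b$.
By \eqref{eq_range}, $b\le p-h$.
The map $\phi_K$ has a filtration preserving lift to $B_{j+s}G$.
So, by Lemma \ref{lem_reduction}, it factors through a map $x\colon U\to Q$ with $x(Y\times*)\subset X_{jh}$.
We regard $\partial_\ell^vF$ as a class of degree $2\rho$ on $Q$, where $\rho=p+1-vh$, by choosing an integral lift.

\begin{prp}\label{prp_relation}
The class $x^*(\partial_\ell^vF)$ is negligible.
\end{prp}

\begin{proof}
If $\rho>b$, the class is zero.
Otherwise the top cell $e$ of $L$ does not lie in the $2(p-b)$-skeleton $L'$.
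Choose $\sigma\colon Q\times L'\to X$ which is the inclusion on $Q$ and $\epsilon_\ell$ on each factor of $L$.
Proposition \ref{prp_obstruction} applies to $D=L$ by \eqref{eq_range}.
By Lemma \ref{lem_extension}, $\sigma\circ(x\times1)$ extends over $U\times L$.
Hence $x^*w$ is negligible, where $w=w_{e,1}\in H^{2\rho}(Q)$.

It remains to see that $\partial_\ell^vF$ is a multiple of $w$ modulo $p$.
Let $z\in H_{2\rho}(Q)$ satisfy $w(z)\equiv0\bmod p$.
Realize $z$ by the top cell of a complex $Z=X_{\rho-1}\cup e^{2\rho}$ mapping to $Q$.
All the other classes of Proposition \ref{prp_obstruction} have degree greater than $2\rho$.
So $\sigma$ induces a map $Z\times L\to X$.

This map pulls back $x_i$ to $x_i\otimes1$ for $i<\ell$, and $x_\ell$ to $x_\ell\otimes1+\sum_a1\otimes u_a$, where $u_1,\ldots,u_v$ generate $H^*(L)$.
The operation $\mathcal{P}^1$ kills the pullback of $x_1$, since $\dim Z<2p+2$ and $\mathcal{P}^1u_a=0$.
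Thus $F$ pulls back to zero.
The coefficient of $u_1\cdots u_v$ gives $(\partial_\ell^vF)(z)\equiv0\bmod p$, as required.
\end{proof}

\begin{prp}\label{prp_negligible}
Assume one of the following:
\begin{enumerate}[(a)]
\item $p\le(n-c_G)h$ and $(n+3j+3+c_G)h\le2p$,
\item $p=mh+1$ with $m\le n$, and $(n+3j+1)h\le2p$,
\item $G=\SU(2)$ and $p=2m+1$ with $2j\le m\le n$.
\end{enumerate}
Then $y$ factors through a map $x\colon Y\to X_{jh}$ such that the classes $y_i=x^*x_i\in\pi_2^{2n_i}(Y)$ are all negligible.
\end{prp}

\begin{proof}
In case (c), take $K=*$, $q=s=0$ and $v=m$.
Then \eqref{eq_range} holds.
By Lemma \ref{lem_Hessian}, $\partial_1^mF$ is a unit multiple of $x_1$, and Proposition \ref{prp_relation} gives the result.

In case (a), we have $p\ge2c_Gh$.
Choose $v$ such that $q=p-vh$ satisfies $Nh\le q<c_G$.
Take $K=X_q$ with its filtration by the $X_a$, so that $s=q$, and let $\beta$ be the identity.

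In case (b), we have $m\ge3j\ge3$.
Take $v=m-1$, $K=\bigvee_iS^{2n_i}$, $\beta=(\epsilon_i)_i$, $q=h$ and $s=1$.

In both cases \eqref{eq_range} holds, and $\rho\le2vh-2$.
Put $w=\partial_\ell^vF$.
Let $\{b_I\}$ be a basis of $H^*(K)$ containing $1$.
By \eqref{eq_split},
\[
f_i:=x^*x_i=\beta^*x_i+\sum_Ig_{i,I}b_I,\qquad g_{i,I}\in\pi_{2+|b_I|}^{2n_i-|b_I|}(Y),
\]
where $g_{i,I}b_I$ stands for $g_{i,I}\circ(1\wedge b_I)$.
Each $g_{i,I}$ is \textit{reduced}, that is, it vanishes at the basepoint of $Y$.
The coefficient of $1$ is $y_i$.

A monomial of $w$ has at most $\rho/2$ factors, and each $f_i$ uses two suspension coordinates.
So $x^*w=w(f_1,\ldots,f_\ell)$ holds in $\pi_{2vh-2}^{2\rho}(U)$, and the right hand side can be expanded there by the usual rules.
Since $2vh-2+2\rho=2p$, Proposition \ref{prp_relation} and \eqref{eq_split} show that the coefficient of each $b_J$ in this expansion is negligible.

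We claim that there is a set $\mathcal{S}$ of classes, containing the $y_i$, such that each $\alpha_1g$ with $g\in\mathcal{S}$ is a linear combination of terms
\begin{equation}\label{eq_iteration}
(\alpha_1g')\circ u^\sharp,\qquad g'\in\mathcal{S},\quad u\text{ reduced}.
\end{equation}

In case (a), let $\mathcal{S}$ consist of the $g_{i,I}$ of positive degree.
Fix $1\le d\le h$, and consider the coefficients of the $b_J$ of degree $2(\rho-d)\le2q$.
In this degree $H^*(K)=H^*(X)$.
The terms which are linear in the $g_{i,I}$ are
\[
\sum_{|g_{i,I}|=2d}g_{i,I}\,b_I\partial_iw.
\]
The polynomials $b_I\partial_iw$ occurring here are linearly independent modulo $p$ by Lemma \ref{lem_derivation}.
Every other term is a product of at least two of the $g_{i,I}$ with positive total degree, so it has a factor in $\mathcal{S}$.
Solving the linear system modulo $p$ and applying \eqref{eq_product} proves the claim.

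In case (b), let $\mathcal{S}=\{y_1,\ldots,y_\ell\}$, and write $b_i=\beta^*x_i$.
The coefficient of $b_{i'}$ is
\[
\sum_i(\partial_iw)(y_1,\ldots,y_\ell)\,(\delta_{ii'}+g_{i,i'}).
\]
Since $\rho=h+2$, the polynomial $w$ has no linear term.
So this coefficient is $\sum_i(\partial_i\partial_{i'}w)(0)\,y_i$ plus products of some $y_i$ with reduced classes.
The claim follows from Lemma \ref{lem_Hessian}.

Now substitute the expressions \eqref{eq_iteration} into themselves $j$ times.
Every resulting term involves a composite of $j+1$ maps $u^\sharp$ with $u$ reduced.
Such a composite factors through the reduced diagonal $Y\to Y^{\wedge(j+1)}$, which is null because $Y$ has length $j$.
Hence all elements of $\mathcal{S}$ are negligible.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec_AB}

The annihilation obtained above allows us to lengthen a family.

\begin{prp}\label{prp_gap}
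Let $Y$ be a filtered complex of length $j$, and suppose that $y\colon Y\to X$ admits an $n$-family.
Under (a) or (b) of Proposition \ref{prp_negligible}, it admits an $(n+j)$-family.
\end{prp}

\begin{proof}
Take $x\colon Y\to Q=X_{jh}$ as in Proposition \ref{prp_negligible}, and put $b=jh$ and $D=X_{(n+j)h}$.
In both cases $b\le p-h$ and $(n+3j+1)h\le2p$.
So Proposition \ref{prp_obstruction} applies to a map $\sigma\colon Q\times D'\to X$ extending the two inclusions.

Since $\sigma|_{*\times D'}$ extends over $D$, the classes $w_{e,i}$ of degree zero vanish modulo $p$.
The others lie in the ideal $(x_1,\ldots,x_\ell)$.
As $b\le p-2$, formula \eqref{eq_product} applies and shows that each $x^*w_{e,i}$ is negligible.
The obstruction $\alpha_1\circ x^*w_{e,i}$ is the $(2n_i-4)$-fold suspension of the class $\alpha_1(x^*w_{e,i})$ with values in $S^3$, so it vanishes.

We obtain a map $Y\times D\to X$ extending $y$ and the inclusion of $D$.
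By Lemma \ref{lem_reduction}, $i_{n+j}$ factors through $D$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Put $j=k-1$.
If $p\equiv1\bmod h$ and $p>nh+1$, then $p>(n+1)h$.
So, by Theorem \ref{thm_HKT}, it only remains to prove that $\G(E_nG)_{(p)}$ is a Sugawara $C_k$-space under (a) or (b) of Proposition \ref{prp_negligible}.

Let $\phi$ be the tautological family on $Y=B_j\Omega\M$, lying over $y$.
By Proposition \ref{prp_gap}, there is an $(n+j)$-family $\psi$ over $y$.
Apply Lemma \ref{lem_lift} (1) to $\phi$ and to the restriction of $\psi$.
This gives a map $c\colon Y\times B_nG\to B_nG$ with $c(*,b)=b$ and $\psi\circ c\simeq\phi$ relative to $*\times B_nG$.

The filtered complex $Y\times B_nG$ has length $n+j$.
By Lemma \ref{lem_lift} (2), $\phi$ lifts to a map $\lambda\colon Y\times B_nG\to B_{n+j}G$ which is the inclusion on $*\times B_nG$.
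Put
\[
\mu(z,z',b)=\psi\bigl(z,\lambda(z',c(z,b))\bigr).
\]
For $z'=*$ this is $\psi\circ c$, and for $z=*$ it is $i_{n+j}\lambda$.
Both are homotopic to $\phi$ relative to $*\times B_nG$.
Lemma \ref{lem_criterion} completes the proof.
\end{proof}

\section{Higher homotopy commutativity of $\SU(2)$-gauge groups}\label{sec_SU2}

In this section $G=S^3$ and $p=2m+1$, so that $B_aG=X_{2a}=\mathbb{H}P^a$.
Let $\Omega^2S^{2p+1}\{p\}$ be the homotopy fiber of the $p$-th power map of $\Omega^2S^{2p+1}$.
Selick \cite{Se78,Se81} proved that $\Omega^2S^3\langle3\rangle$ is a retract of this space.
The space $\Omega^3S^{2p+1}\{p\}$ consists of based maps from the Moore space $S^3\cup_pe^4$, whose identity has order $p$.
Hence the $p$-th power map of $\Omega^3S^3\langle3\rangle$ is null-homotopic.

\begin{lem}\label{lem_Selick}
Let $A$ be a suspension, and let $w\colon A\to S^{2p-2}$ satisfy $\alpha_1\circ\Sigma^2w=0$.
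Then $\delta\circ\Sigma^{a+2}w=0$ for any complex $U$, any $a\ge0$ and any $\delta\in\pi_{2p+a}(\Map(U,S^3))$.
\end{lem}

\begin{proof}
Both spaces in Selick's theorem have $\pi_{2p-2}=\mathbb{Z}/p$.
So the inclusion of the retract carries $\alpha_1$, up to a unit, to the composite
\[
S^{2p-2}\xrightarrow{E^3}\Omega^3S^{2p+1}\to\Omega^2S^{2p+1}\{p\}.
\]
This composite therefore annihilates $w$.
By exactness, $\Sigma^3w$ is divisible by $p$.

The adjoint $S^{2p+a+1}\wedge U_+\to X$ of $\delta$ lifts to $X\langle4\rangle$.
Its composite with $\Sigma^{a+3}w\wedge1$ is thus a multiple of $p$ in $[\Sigma^{a+3}A\wedge U_+,X\langle4\rangle]$.
Since $A$ is a suspension, this is a group of maps into $\Omega^3S^3\langle3\rangle$, and it is killed by $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thm_HKT}, it is enough to prove (i) when $m\le n$.
With $j=k-1$, the hypothesis says that either $2j\le m$, or $p=3$ and $j=1$.

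Let $\phi$ be the tautological family on $Y$, and let $\phi'$ be the same family on a second copy $Y'$.
We construct a map
\[
\Psi\colon B_n(Y)\times Y'\to X
\]
which is the projection on $B_n(Y)\times*$ and is $\phi'$ on $B_nG\times Y'$, where $B_nG$ is the fiber over the basepoint of $Y$.
Then $\mu=\Psi\circ(\hat\phi\times1)$ satisfies Lemma \ref{lem_criterion}.

Composing $\phi'$ with $\nu\colon S^4\times\mathbb{H}P^{m-1}\to\mathbb{H}P^m$ shows that
\begin{equation}\label{eq_trivial}
\phi'^*\ad\text{ is trivial over }Y'\times\mathbb{H}P^{m-1}.
\end{equation}

\textit{The case $2j\le m$.}
By Proposition \ref{prp_negligible} (c), we may assume that $y$ is a map $x\colon Y\to Q=\mathbb{H}P^j$ with $y_1=x^*x_1$ negligible.
Then $B_n(Y)$ is the pullback of $B_n(Q)$.
The complex $K=Q\times\mathbb{H}P^{j-1}$ has dimension $8j-4\le2p-6$.
So the inclusion of $Q$ admits a $(j-1)$-family, and $K\simeq B_{j-1}(Q)$ by Lemma \ref{lem_lift}.

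The space $B_n(Q)$ is the join of $B_{n-j}(Q)$ and $B_{j-1}(Q)$ over $Q\times X$.
It is therefore obtained by attaching to $B_{n-j}(Q)$ the mapping cylinder of a fibration over $K$ with fiber $S^{r-1}$, where $r=4(n-j+1)$.
This fibration has a section, because $j-1\le n-j$.
It is trivial as a pointed fibration, because $\pi_{r-1+a}(S^{r-1})=0$ for $0<a<2p-3$.
Thus
\[
B_n(Q)\simeq B_{n-j}(Q)\cup(D^r\times K).
\]

Let $K'$ be the $(4j-4)$-skeleton of $K$, and put $C=B_{n-j}(Q)\cup(D^r\times K')$.
This complex has dimension $4n$ and contains the fiber $B_nG$.
So the projection $C\to X$ compresses to a map $\lambda\colon C\to B_nG$ which is the identity on that fiber.
Put $g(c,z')=\phi'(z',\lambda(c))$.
After a homotopy relative to $B_nG\times Y'$, we may assume that $g$ is the projection on $C\times*$.

The map $K\to B_{n-j}(Q)\to B_nG$ given by the section and $\lambda$ compresses into $\mathbb{H}P^{m-1}$.
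By \eqref{eq_trivial} and Lemma \ref{lem_pushout}, the obstruction to extending $g$ from $B_{n-j}(Q)\times Y'$ over $B_n(Q)\times Y'$ is a map
\[
\theta=\sum_{a\le j,\ i<j}\delta_{a,i}\circ(x_1^a\times x_1^i)\colon\Sigma^{r-2}K_+\to\Map(Y',S^3).
\]
Since $g$ is defined on $C\times Y'$, the map $\theta$ is null on $K'$.
So only terms with $a+i\ge j$ occur.
In each of them $a\ge1$, and $\delta_{a,i}$ is defined on a sphere of dimension
\[
r-2+4(a+i)\ge4n+2\ge2p.
\]
After pulling back to $Y$, such a term factors through $\delta_{a,i}$ composed with a suspension of $y_1$, as in \eqref{eq_product}.
It vanishes by Lemma \ref{lem_Selick}, applied to $w=\Sigma^{2p-8}y_1$.

Hence the pulled back obstruction is null.
We regard it as a map
\[
Y\times Y'\to\Lambda=\Map(\mathbb{H}P^{j-1},\Omega^{r-2}S^3).
\]
The prescribed values of $\Psi$ give a null-homotopy on $Y\vee Y'$.
Every map $Y\vee Y'\to\Omega\Lambda$ extends over $Y\times Y'$, so the null-homotopy on the product can be chosen to extend the given one.
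This gives $\Psi$.

\textit{The case $p=3$ and $j=1$.}
Here $Y=\Sigma A$ with $A=\Omega\M$, and $y$ is the composite of $\Sigma f\colon\Sigma A\to Q=S^4$ and the inclusion, for some $f\colon A\to S^3$.
The restriction of $\phi$ to $\Sigma A\times S^4$ shows that the Samelson product $\langle f,1\rangle=\langle1,1\rangle\circ\Sigma^3f$ vanishes.
As $\langle1,1\rangle$ generates $\pi_6(S^3)$ \cite{Ja}, Lemma \ref{lem_Selick} applies to $w=\Sigma f$.

The complex $C=B_nG\cup B_{n-1}(Q)$ has dimension $4n$, so we can define $g\colon C\times Y'\to X$ as in the first case.
It is a lift of the projection $C\to X$ through the evaluation $\Map(Y',X)\to X$.
Let $Z$ be the fiber of this evaluation, based at $\phi'|_{Y'}$.
By \eqref{eq_trivial}, $\Omega Z\simeq\Map_*(Y',S^3)$, which is a retract of $\Map(Y',S^3)$.

The space $B_n(Q)$ is obtained from $C$ by attaching one cell $CS^3\times D^{4n}$.
The obstruction to extending the lift over it is an element $\delta\in\pi_{4n+3}(Z)$.
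Over $Y$, this cell pulls back to $CA\times D^{4n}$, and the induced map of boundaries is the join of $f$ with the identity of $S^{4n-1}$.
So the obstruction over $Y$ is $\delta\circ\Sigma^{4n}f$.
Since $4n+2\ge2p$, its adjoint vanishes by Lemma \ref{lem_Selick}.
The resulting lift is $\Psi$, and the proof is complete.
\end{proof}

\end{document}
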